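\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}

\begin{document}

\title[Irreducible restrictions for $G_2(q)$]
{Irreducible restrictions of Brauer characters of $G_2(q)$ via binary
cubic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=G_2(q)$ with $q\geq5$. Nguyen classified the absolutely
irreducible cross characteristic representations of $G$ that remain
irreducible on a maximal subgroup. We give a simpler proof, based on
counting the zeros of binary cubic forms. It uses neither the character
table nor the decomposition numbers of $G$.
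\end{abstract}

\maketitle

\section{Introduction}

Let $G=G_2(q)$, where $q\geq5$ is a power of a prime $p$, and let $\ell$
be zero or a prime other than $p$. Nguyen \cite{N} found all the
irreducible $\ell$-Brauer characters of $G$ that stay irreducible on a
maximal subgroup. The question comes from Aschbacher's description
\cite{A} of the maximal subgroups of the classical groups. Our aim is a
simpler proof of Nguyen's main theorem.

The proof in \cite{N} reads off the small degrees of $G$ from its
character tables \cite{CR}, \cite{E}, \cite{EY} and from the
decomposition numbers and Brauer trees computed by Hiss and Shamash (see
\cite{H}, \cite{HS1}, \cite{HS2}). It then uses the character tables of
a parabolic subgroup \cite{AH}, \cite{E}, \cite{EY}, the fusion in $G$
of the classes of $SL_3(q)$ and $SU_3(q)$, and results on the Brauer
characters of these two groups, among them \cite{G} and \cite{GT}.

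We need none of this. Apart from the standard structure of groups of Lie
type, we quote three facts: the list of maximal subgroups of $G$, the
existence of one complex character of $G$, and an upper bound for the
complex degrees of $SL_3(q)$ and $SU_3(q)$.

The method is to split the fixed space of a long root subgroup into
eigenspaces indexed by binary cubic forms. Counting zeros of forms then
gives the dimension of any module, for all $p$ and $\ell$ at once. If a
form with two distinct zeros occurs, the dimension is of order at least
$q^4$. A short argument with root subgroups shows that at most one
nontrivial irreducible module has no such form. In this way we prove all
of the following statement, including the value of the smallest degree
and the uniqueness of the character.

\begin{theorem}[{\cite[Theorem 1.1]{N}}]\label{main}
Let $M$ be a maximal subgroup of $G=G_2(q)$, $q\geq5$, and let $\varphi$
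be an absolutely irreducible character of $G$ in characteristic
$\ell\neq p$, with $\varphi(1)>1$. The restriction $\varphi|_M$ is
irreducible in the following two cases and in no others.
\begin{enumerate}
\item[(i)] $q\equiv-1\pmod 3$, $M=SL_3(q):2$, and $\varphi$ is the only
nontrivial irreducible character of least degree. This degree is $q^3-1$.
\item[(ii)] $q\equiv1\pmod 3$, $M=SU_3(q):2$, and $\varphi$ is the only
nontrivial irreducible character of least degree. This degree is $q^3+1$
for $\ell\neq3$ and $q^3$ for $\ell=3$.
\end{enumerate}
\end{theorem}

The case $\ell=0$ is attributed in \cite{N} to unpublished work of Saxl.
The separate theorems of \cite{N} on $G_2(3)$, $G_2(4)$ and their covers,
and on the Suzuki and Ree groups, are not treated here.

Several of our ideas have earlier sources. The reduction by orders and
the division into cases follow \cite{N}. Bounding degrees by orbits of
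characters of a unipotent radical is the method of Landazuri and Seitz
\cite{LS}, and recognizing small modules by the orbits that occur is a
theme of \cite{GMST}. The description by cubic forms is well known from
automorphic forms on $G_2$; see \cite{GGS}. Lemma \ref{cyclic} is a
finite counterpart of the uniqueness theorems for minimal representations
of $p$-adic groups \cite{GS}, \cite{LoS}, and its first step is modelled
on that theory. The existence of fixed vectors for a long root subgroup
is a case of \cite[Theorem 1.6]{T}, and the analogue of our subgroup $E$
is used for ${}^3D_4(q)$ in \cite{NT}.

Section 2 fixes notation and states the three quoted facts. Section 3
proves the dimension formula and identifies the smallest module.
Section 4 proves Theorem \ref{main}.

\section{Preliminaries}

Let $k$ be an algebraically closed field of characteristic $\ell$, with
$k=\CC$ if $\ell=0$. Modules are finite dimensional, $V^K$ is the space
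of $K$-fixed vectors in $V$, and $kKv$ is the span of the vectors $gv$
with $g\in K$. A hat denotes reduction modulo $\ell$, and has no effect
if $\ell=0$. We often use that $p$-groups act semisimply, and that $G$,
being simple, acts faithfully whenever it acts nontrivially.

The following facts come from the Chevalley relations and the Bruhat
decomposition \cite{C1}. Let $T$ be the split torus of $G$, let $N$ be
the monomial subgroup, and let $a,b$ be the short and long simple roots.
Number the root subgroups $X_i=\{x_i(t):t\in\FF_q\}$, $i\in\ZZ/12\ZZ$, in
circular order, so that $X_1,\dots,X_6$ belong to
\[
a,\quad 3a+b,\quad 2a+b,\quad 3a+2b,\quad a+b,\quad b.
\]
Thus even indices are long roots, and $N$ acts on the six long roots as
the symmetry group of a hexagon. Put $U=X_1\cdots X_6$, $B=TU$, and
\begin{gather*}
Q_j=X_{j-2}X_{j-1}X_jX_{j+1}X_{j+2},\qquad
S_j=\langle X_{j-3},X_{j+3}\rangle\cong SL_2(q),\\
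L_j=TS_j\cong GL_2(q),\qquad P_j=Q_jL_j.
\end{gather*}
Each $P_j$ is a maximal parabolic subgroup with unipotent radical $Q_j$,
and $P_3\cap P_4=B$. The group $S_j$ centralizes $X_j$. It contains an
element $n_j\in N$ that conjugates each $X_i$ to $X_{2j-i}$.

Let $j$ be even. Then $N_G(X_j)=P_j$ and $C_G(X_j)=Q_jS_j$, and the
quotient acts regularly on $X_j\setminus\{1\}$. The root subgroups of
$Q_j$ commute, except that
\begin{equation}\label{comm}
[x_{j-2}(s),x_{j+2}(t)]=x_j(\pm st),\quad
[x_{j-1}(s),x_{j+1}(t)]=x_j(\pm3st).
\end{equation}

Put $Z=X_4$ and $E=X_2X_4\unlhd P_3$. Then $E$ is the natural module
$\FF_q^2$ for $S_3$, and $P_3$ permutes its $q+1$ lines transitively,
with $B$ the stabilizer of the line $Z$. A nontrivial character of $E$ is
trivial on exactly one line. So every $k[ES_3]$-module $V$ satisfies
\begin{equation}\label{lines}
V/V^E=\bigoplus_{\text{lines }Z'}V^{Z'}/V^E,
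\qquad V=\sum_{g\in S_3}gV^Z.
\end{equation}

Fix a nontrivial character $\psi:\FF_q\to k^\times$. The characters of
$Q_4/Z$ are indexed by the forms $f=c_0x^3+c_1x^2y+c_2xy^2+c_3y^3$ over
$\FF_q$:
\[
\lambda_f\bigl(x_6(u_0)x_5(u_1)x_3(u_2)x_2(u_3)\bigr)
=\psi(c_0u_0+c_1u_1+c_2u_2+c_3u_3).
\]
With suitable signs in the $x_i$, the group $L_4\cong GL_2(q)$ permutes
them by the substitutions $f\mapsto(\det g)^{-1}f\circ g$ (cf.
\cite[\S3]{GGS}). This is a restatement of the Chevalley relations over
$\ZZ$, so it holds for every $p$. If $V$ is a $kG$-module and $V_f$ is
its $\lambda_f$-eigenspace, then
\begin{equation}\label{forms}
V^Z=\bigoplus_fV_f,\qquad V^E=\bigoplus_{f(0,1)=0}V_f.
\end{equation}

We now state the three quoted results.

\begin{lemma}[\cite{Cp}, \cite{K}]\label{max}
Up to conjugacy, each maximal subgroup of $G$ is among the following:
\begin{enumerate}
\item[(a)] $P_3$ and $P_4$;
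\item[(b)] $H:2$, with $H=SL_3(q)$ or $SU_3(q)$;
\item[(c)] the subfield subgroup $G_2(q^{1/2})$ for $q$ a square, and
${}^2G_2(q)$ for $q$ an odd power of $3$;
\item[(d)] $(SL_2(q)\circ SL_2(q)).(2,q-1)$, $G_2(q^{1/r})$ for $r$ an
odd prime, $PGL_2(q)$, $2^3\cdot PSL_3(2)$, $PSL_2(8)$, $PSL_2(13)$,
$G_2(2)$, and $J_1$ for $q=11$.
\end{enumerate}
If $p\neq3$, there is one class of each type in {\rm(b)}, and $H$ arises
from the subsystem $A_2$ of long roots.
\end{lemma}

For $p\neq3$ we may therefore take $SL_3(q)=\langle X_i:i\text{ even}
\rangle$, and choose $SU_3(q)$ so that $Z$ is the center of one of its
Sylow $p$-subgroups.

\begin{lemma}[{\cite[Theorem 10.7]{DL}, \cite[\S8.4]{C2}}]\label{DL}
Let $q\equiv\epsilon\pmod3$, $\epsilon=\pm1$. There is an irreducible
$\CC G$-module $A$ of dimension $q^3+\epsilon$. If $\epsilon=1$, then $A$
occurs in $\Ind_B^G\theta$ for a character $\theta$ of $B/U$ of order $3$.
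\end{lemma}

Here $A$ affords the semisimple character of an element $s$ of order $3$
in the dual group $G^*\cong G$, with centralizer $SL_3(q)$ if $\epsilon=1$
and $SU_3(q)$ if $\epsilon=-1$. Its degree is $|G^*:C_{G^*}(s)|_{p'}$. If
$\epsilon=1$, then $s$ lies in the split torus and corresponds to $\theta$.

\begin{lemma}[\cite{SF}]\label{SF}
The irreducible complex characters of $SL_3(q)$ and $SU_3(q)$, and hence
also their irreducible Brauer characters, have degree at most
$(q+1)(q^2+q+1)$.
\end{lemma}

\section{The irreducible Brauer character of smallest degree}

A nonzero form is determined up to a scalar by its zeros in
$\PP^1(\overline{\FF}_q)$, with multiplicities, and the center of $L_4$
induces all nonzero scalars. So the forms with a triple zero make up one
$L_4$-orbit, as do those with a double and a simple zero. A
Frobenius-equivariant bijection between two sets of three points is
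induced by a unique projective transformation, which is therefore defined
over $\FF_q$. Hence the forms with three distinct zeros fall into three
orbits, according to the cycle type of Frobenius, and their sets of zeros
have stabilizers of orders $6$, $2$, $3$ in $PGL_2(q)$.

The orbits are listed in Table I, where $r$ is the number of distinct
zeros in $\PP^1(\FF_q)$ and
\[
d(\OO)=|\OO|\Bigl(q+1-\frac{qr}{q+1}\Bigr).
\]

\begin{center}
{\sc Table I.} The orbits of $L_4$ on binary cubic forms

\smallskip
\renewcommand{\arraystretch}{1.25}
{\small
\begin{tabular}{|c|c|c|c|c|}\hline
$\OO$ & Type & $r$ & $|\OO|$ & $d(\OO)$\\ \hline
$\OO_0$ & $f=0$ & $q+1$ & $1$ & $1$\\ \hline
$\OO_1$ & triple zero & $1$ & $q^2-1$ & $q^3-1$\\ \hline
$\OO_2$ & double zero & $2$ & $q(q^2-1)$ & $q(q-1)(q^2+1)$\\ \hline
$\OO_3$ & simple zeros & $3$ & $\frac16q(q-1)(q^2-1)$ &
 $\frac16q(q-1)^2(q^2-q+1)$\\ \hline
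$\OO_4$ & simple zeros & $1$ & $\frac12q(q-1)(q^2-1)$ &
 $\frac12q(q-1)^2(q^2+q+1)$\\ \hline
$\OO_5$ & simple zeros & $0$ & $\frac13q(q-1)(q^2-1)$ &
 $\frac13q(q^2-1)^2$\\ \hline
\end{tabular}}
\end{center}
\medskip

For a $kG$-module $V$, put $m_i(V)=\dim V_f$, where $f\in\OO_i$. These
numbers are additive over composition factors.

\begin{lemma}\label{dim}
Every $kG$-module $V$ has dimension $\sum_{i=0}^5m_i(V)\,d(\OO_i)$.
\end{lemma}

\begin{proof}
By \eqref{lines}, $\dim V=(q+1)\dim V^Z-q\dim V^E$. Since $L_4$ is
transitive on $\PP^1(\FF_q)$, the proportion of the forms in an orbit
that vanish at $(0:1)$ is $r/(q+1)$. Now apply \eqref{forms}.
\end{proof}

Call $V$ \emph{small} if $m_i(V)=0$ for all $i\geq2$. For $q\geq7$, each
of the last four values of $d(\OO)$ exceeds $q^2(q-1)^2$. For $q=5$ they
are $520$, $280$, $1240$, $960$. So if $V$ is not small, then
\begin{equation}\label{gap}
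\dim V>q^4/2\quad(q\geq7),\qquad \dim V\geq280\quad(q=5),
\end{equation}
and in particular $\dim V>q^3+1$. If $V$ is small, then
\begin{equation}\label{smalldim}
\begin{split}
\dim V&=\dim V^{Q_4}+m_1(V)(q^3-1),\\
\dim V/V^Z&=m_1(V)\,q^2(q-1).
\end{split}
\end{equation}
In that case $m_1(V)=0$ exactly when $Z$, and hence $G$, acts trivially.
Thus every nontrivial irreducible module has dimension at least $q^3-1$.

\begin{lemma}\label{small}
Let $V$ be a small $kG$-module.
\begin{enumerate}
\item[(i)] $Q_3=X_1\cdots X_5$ acts trivially on
$V^E=\bigoplus_{c\in\FF_q}V_{cx^3}$.
\item[(ii)] $S_4$ acts trivially on $V^{Q_4}$. In particular
$V^{Q_4}=V^U$.
\item[(iii)] If $p=3$, then $G$ acts trivially on $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The forms in $\OO_0\cup\OO_1$ that vanish at $(0:1)$ are the $cx^3$.
So $X_2,\dots,X_5$ act trivially on $V^E$. So does $X_1$, because $n_3$
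preserves $V^E$ and conjugates $X_5$ to $X_1$.

(ii) The space $V^{Q_4}\subseteq V^E$ is fixed pointwise by $X_1$ and is
preserved by $n_4$, which conjugates $X_1$ to $X_7$.

(iii) In characteristic $3$, a cube has no term in $xy^2$. So $X_3$ acts
trivially on $V^Z$. As $X_3$ commutes with $S_3$, it acts trivially on
$V$ by \eqref{lines}.
\end{proof}

The next lemma will give the uniqueness in Theorem \ref{main}.

\begin{lemma}\label{cyclic}
Let $p\neq3$, let $V$ be small, and let $0\neq v\in V_{x^3}$. Then
$m_1(kGv)=1$.
\end{lemma}

\begin{proof}
Put $e_i=q^{-1}\sum_{g\in X_i}g$ and $\pi_i=1-e_i$. For even $i$, these
idempotents commute with $P_i$. Let $Y_6=kP_6v$. We shall prove that
\[
\dim Y_6\leq q^2(q-1)\qquad\text{and}\qquad \pi_6\,kGv\subseteq Y_6.
\]
This suffices by \eqref{smalldim}, since $X_6$ is conjugate to $Z$.
Recall that $X_1,\dots,X_5$ fix $v$ and that $X_6$ acts on $v$ by $\psi$.
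In particular $\pi_6Y_6=Y_6$.

\smallskip
\emph{Step 1: the dimension of $Y_6$.} Let $W=kQ_6v=kX_7X_8v$. We claim
that $S_6=\langle X_3,X_9\rangle$ preserves $W$. The group $X_3$ does so,
because it normalizes $Q_6$ and fixes the generator $v$. It is enough to
find a generator fixed by $X_9$.

Take $v'=\sum_{g\in X_7X_8}gv$. By \eqref{comm}, and since $p\neq3$, the
group $X_4X_5$ acts on $gv$ by a nontrivial character whenever
$1\neq g\in X_7X_8$. So $e_4e_5v'=v$ and $W=kQ_6v'$. The vector $n_6v'$
is fixed by $X_4X_5$, and $X_6$ acts on it by $\psi$. Its components in
\eqref{forms} therefore belong to forms with $c_0=1$ and $c_1=0$. As
$p\neq3$, the only such form in $\OO_1$ is $x^3$. Hence $X_3$ fixes
$n_6v'$, and $X_9$ fixes $v'$, as required.

Thus $W$ is a module for $Q_6S_6$, which has index $q-1$ in
$P_6=TQ_6S_6$. It follows that
\begin{equation}\label{Y6}
Y_6=kTX_7X_8v,\qquad \dim Y_6\leq q^2(q-1).
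\end{equation}

\emph{Step 2: $\pi_6\,kL_jv\subseteq Y_6$ for $j=4,5$.} The Bruhat
decomposition of $GL_2(q)$ gives
\[
L_j=TX_{j+3}X_{j-3}\,\cup\,TX_{j+3}\,n_j.
\]
Here $TX_{j+3}\leq P_6$, the group $X_{j-3}$ fixes $v$, and
$\pi_6n_jv=n_j\pi_{2j-6}v=0$. The inclusion follows.

\smallskip
\emph{Step 3: going around the hexagon.} For even $i$ put $Y_i=nY_6$,
where $n\in N$ conjugates $X_6$ to $X_i$. This is a $P_i$-module, and it
does not depend on the choice of $n$. We claim that
\begin{equation}\label{hex}
\pi_jY_i\subseteq Y_j\qquad\text{for all even }i,j.
\end{equation}
By the action of $N$, the claim depends only on the distance between $i$
and $j$ in the hexagon. It is clear for $i=j$. We take $j=6$ and treat
$i=4,2,0$ in turn, using the smaller distances as we go.

By \eqref{Y6}, $Y_4=n_5Y_6\subseteq kP_5v=kQ_5L_5v$. As $Q_5\leq P_6$,
Step 2 gives $\pi_6Y_4\subseteq Y_6$.

Next, $e_4x_8(t)v=0$ for $t\neq0$, so \eqref{Y6} gives
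\[
e_4Y_2=n_4e_4Y_6=n_4\,kTX_7v\subseteq kL_4v.
\]
Hence $Y_2\subseteq\pi_4Y_2+e_4Y_2\subseteq Y_4+kL_4v$, and
$\pi_6Y_2\subseteq Y_6$.

Finally, $X_2$ and $X_{10}$ act trivially on
$Y_0/(\pi_2Y_0+\pi_{10}Y_0)$, and therefore so does $X_0=[X_{10},X_2]$.
Since $\pi_0Y_0=Y_0$, this quotient is zero. Hence
$Y_0\subseteq Y_2+Y_{10}$, and $\pi_6Y_0\subseteq Y_6$.

This proves \eqref{hex}. Now $G=P_6NP_6$, so
$kGv=\sum_{i\text{ even}}kP_6Y_i$, and $\pi_6\,kGv\subseteq Y_6$.
\end{proof}

\begin{theorem}\label{D}
Let $q\equiv\epsilon\pmod3$, $\epsilon=\pm1$. Up to isomorphism there is
exactly one nontrivial small irreducible $kG$-module $D$. It is the only
nontrivial composition factor of $\widehat A$, and
\[
m_1(D)=1,\qquad q^3-1\leq\dim D\leq q^3+\epsilon.
\]
All other nontrivial irreducible $kG$-modules have larger dimension.
\end{theorem}

\begin{proof}
The module $\widehat A$ has dimension $q^3+\epsilon$, and the $p$-group
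$Z$ acts nontrivially on it. By \eqref{gap} and \eqref{smalldim} it is
small with $m_1(\widehat A)=1$. So it has exactly one nontrivial
composition factor $D$, which is small with $m_1(D)=1$.

Suppose that $D'\not\cong D$ is also nontrivial, small and irreducible.
Choose nonzero $v\in D_{x^3}$ and $v'\in D'_{x^3}$. Then $(v,v')$
generates $D\oplus D'$, while $m_1(D\oplus D')\geq2$. This contradicts
Lemma \ref{cyclic}. The last assertion follows from \eqref{gap}.
\end{proof}

\section{Proof of the main theorem}

We first show that the two restrictions in Theorem \ref{main} are
irreducible.

\begin{lemma}\label{SL}
If $q\equiv-1\pmod3$, then $\dim D=q^3-1$ and $D$ is irreducible on
$H=SL_3(q)$.
\end{lemma}

\begin{proof}
The dimension is given by Theorem \ref{D}. Cubing is a bijection of
$\FF_q$. So each form in $\OO_0\cup\OO_1$ is a cube $(\alpha x+\beta y)^3$
and is determined by its outer coefficients $\alpha^3,\beta^3$. The
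corresponding characters $\lambda_f$ therefore have distinct restrictions
to $X_2X_4X_6\leq H$.

Let $W$ be an $H$-submodule of $D$. By the above,
$W^Z=\bigoplus_f(W\cap D_f)$. Since $X_3$ acts on each $D_f$ by scalars,
it preserves $W^Z$. Now $ES_3\leq H$ and $X_3$ commutes with $S_3$, so
$X_3$ preserves $W=\sum_{g\in S_3}gW^Z$. As $N$ normalizes $H$ and is
transitive on the short roots, every short root subgroup preserves every
$H$-submodule. Thus $W$ is a $G$-submodule.
\end{proof}

\begin{lemma}\label{SU}
If $q\equiv1\pmod3$, then $D$ is irreducible on $H=SU_3(q)$. Its
dimension is $q^3+1$ if $\ell\neq3$ and $q^3$ if $\ell=3$.
\end{lemma}

\begin{proof}
By Lemma \ref{DL}, $B$ acts on a line of $A$ by a character $\theta$ of
order $3$. By Lemma \ref{small}(ii), $C_G(Z)=Q_4S_4$ acts trivially on
this line, so the line affords a character of $P_4/C_G(Z)$ of order $3$.
The Borel subgroup $B_H=N_H(Z)$ of $H$ is transitive on $Z\setminus\{1\}$,
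so it maps onto $P_4/C_G(Z)$. It thus acts on the line by a character of
order $3$, which we again call $\theta$.

Write $B_H=U_HT_H$, with $|U_H|=q^3$ and $T_H$ cyclic of order $q^2-1$.
The Weyl group of $H$ has order $2$ and acts on $T_H$ by $t\mapsto
t^{-q}$, so it inverts $\theta$. Let $I=\Ind_{B_H}^H\widehat\theta$, of
dimension $q^3+1$. By Mackey's formula, $I^{U_H}$ affords
$\widehat\theta+\widehat\theta^{-1}$. If $\ell\neq3$, put $J=I$. If
$\ell=3$, then $I$ is a permutation module of degree prime to $3$, and we
write $I=k\oplus J$.

In both cases $\widehat\theta$ occurs exactly once as a composition factor
of $J|_{B_H}$. By Frobenius reciprocity it occurs in every nonzero
$H$-submodule of $J$, and also in every nonzero quotient. Hence $J$ is
irreducible.

For $k=\CC$, reciprocity and a comparison of dimensions now give
$A|_H\cong\Ind_{B_H}^H\theta$. So for every $\ell$, the module $J$ is a
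composition factor of $\widehat A|_H$, and therefore of $D|_H$. It only
remains to exclude $D=\widehat A$ when $\ell=3$.

In that case $\dim D^U=2$, by \eqref{smalldim} and Lemma \ref{small}(ii).
The abelian group $T$ has the composition factor $\widehat\theta=1$ on
$D^U$, so $D^B\neq0$. Put $e=|U|^{-1}\sum_{u\in U}u$. The operator $en_3e$
preserves $D^B$; let $w\in D^B$ be an eigenvector. Also $n_4w=w$ by Lemma
\ref{small}(ii). Now $n_3,n_4$ represent the simple reflections, and
$ene\cdot en'e=enn'e$ for $n,n'\in N$ whose lengths add. So, by the Bruhat
decomposition, the algebra $e\,kG\,e$ is generated by $eT$, $en_3e$ and
$en_4e$. It follows that $D^U=e\,kGw=kw$, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.} By Theorem \ref{D} and Lemmata
\ref{SL} and \ref{SU}, the characters in (i) and (ii) are unique, have the
stated degrees, and are irreducible on $M$.

Conversely, let $V$ be a nontrivial irreducible $kG$-module that is
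irreducible on $M$. Then
\[
|M|\geq(\dim V)^2\geq(q^3-1)^2\geq124^2.
\]
This excludes the groups in Lemma \ref{max}(d): the first three have order
at most $(q^3-q)^2$, the next four have order at most $12096$, and
$|J_1|=175560<1330^2$. Five cases remain.

\medskip
{\bf Case 1:} $M=P_4$.

The $M$-submodule $V^Z$ is nonzero by \eqref{lines}, and it is proper
because $V$ is faithful. So this case does not occur.

\medskip
{\bf Case 2:} $M=P_3$.

The proper $M$-submodule $V^E$ must be zero. By \eqref{forms}, the forms
with $V_f\neq0$ are then exactly those in $\OO_5$. By \eqref{lines},
$V|_M$ is induced from the $B$-module $V^Z$, which must be irreducible.
So $B/Q_4$ is transitive on $\OO_5$. This is impossible, since
$|B:Q_4|=q(q-1)^2<|\OO_5|$.

\medskip
{\bf Case 3:} $M=H:2$ as in Lemma \ref{max}(b), and $H$ has a center $C$
of order $3$.

Here $p\neq3$ and $Z\leq H$, so $C\leq Q_4S_4$. The conjugates of the image
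of $C$ generate $Q_4S_4/Q_4\cong SL_2(q)$. This group fixes no nonzero
cubic form, because its orbits on $\PP^1(\overline{\FF}_q)$ have at least
$q$ points. So $C$ acts nontrivially on each of $\OO_1,\dots,\OO_5$, and
it moves some $f$ with $V_f\neq0$. For $0\neq v\in V_f$, the three terms
of $\sum_{c\in C}cv$ lie in different eigenspaces. Hence $V^C$ is a
nonzero proper $M$-submodule, a contradiction.

\medskip
{\bf Case 4:} $M=H:2$ as in Lemma \ref{max}(b), and $H$ has trivial center.

It suffices to show that $V$ is small. For then $p\neq3$ by Lemma
\ref{small}(iii), and $V\cong D$; and since $H$ has trivial center, we are
in (i) or (ii). By Lemma \ref{SF} and Clifford's theorem,
\[
\dim V\leq2(q+1)(q^2+q+1).
\]
For $q\geq7$ this is less than $3q^3<q^4/2$, so $V$ is small by
\eqref{gap}.

Let $q=5$, so that $H=SL_3(5)$ and $\dim V\leq372$. If $V$ is not small,
Lemma \ref{dim} forces $m_3(V)\neq0$. The $16$ forms $xy(\alpha x+\beta y)$
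with $\alpha\beta\neq0$ lie in $\OO_3$, and their characters are trivial on
$U_H=X_2X_4X_6$. So $\dim V^{U_H}\geq16$. On the other hand, an irreducible
$kH$-module $W$ with $W^{U_H}\neq0$ is a quotient of a module induced from
a linear character of the Borel subgroup $TU_H$. As the Weyl group of $H$
has order $6$, this gives $\dim W^{U_H}\leq6$. Since $V|_H$ has at most two
composition factors, $\dim V^{U_H}\leq12$, a contradiction.

\medskip
{\bf Case 5:} $M=G_2(q_0)$ with $q=q_0^2$, or $M={}^2G_2(q)$.

Here $q\geq9$ and $\dim V\leq|M|^{1/2}<q^{7/2}<q^4/2$, so $V$ is small.
Hence $p\neq3$, $M=G_2(q_0)$, $q\equiv1\pmod3$ and $V\cong D$. As
$\dim D\geq q^3$, the module $A|_M$ has an irreducible constituent of
dimension $q^3$ or $q^3+1$. This dimension divides
\[
|M|=q^3(q^3-1)(q-1)\equiv2(q-1)\pmod{q^3+1},
\]
so it equals $q^3=|M|_p$. The constituent thus has $p$-defect zero, and it
restricts to the regular module of the Sylow subgroup $U_0=U\cap M$.
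Therefore $\dim A^{U_0}\leq2$.

Now work over $\CC$ and choose $c\in\FF_q^\times$ with
$\psi(c\,\FF_{q_0})=1$. The line $A_{cx^3}$ is fixed by $X_6\cap M$, and by
$Q_3$ according to Lemma \ref{small}(i). So it is fixed by $U_0$. Since
$\dim A^U=2$, the space $A^U\oplus A_{cx^3}\subseteq A^{U_0}$ has dimension
$3$. This contradiction completes the proof. \hfill$\Box$

\end{document}
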